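\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\def\pf{\noindent{\it Proof.} }
\def\qed{\nopagebreak\hfill{\rule{4pt}{7pt}}\medbreak}

\numberwithin{equation}{section}

\title{A Short Proof of the Rogers-Ramanujan-Gordon Theorem for Overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent {\bf Abstract.}
Chen, Sang and Shi proved that the number $D_{k,i}(n)$ of overpartitions of $n$ with a difference condition of Gordon's type equals the number $C_{k,i}(n)$ of overpartitions of $n$ with a congruence condition. Through three bijections on Gordon markings, they also expressed the generating function of $D_{k,i}(n)$, refined by the number of parts, as a multiple sum. We give short proofs of both theorems. The first follows from one reflection of a weighted theta series. The second follows from a three-term recurrence in $i$, which holds for the overpartitions by a rotation of overlines and for the multiple sum by telescoping. This argument needs no summation or transformation formula, and it also records the number of overlined parts.

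\section{Introduction}

In this paper, we give short proofs of the two main results of Chen, Sang and Shi \cite{css}: the Rogers-Ramanujan-Gordon theorem for overpartitions and the multiple sum formula that accompanies it.

An overpartition is a partition in which we are free to overline the first copy of each part size. For instance, $(6,\overline{4},4,\overline{1})$ is an overpartition of $15$. We write $(z;q)_n=\prod_{r=0}^{n-1}(1-zq^r)$ and $(z)_n=(z;q)_n$, with the usual convention $(-q)_{-1}=1/2$, and we abbreviate $(z_1;q)_\infty(z_2;q)_\infty(z_3;q)_\infty$ to $(z_1,z_2,z_3;q)_\infty$.

Gordon \cite{gor} extended the Rogers-Ramanujan identities to a family of partition identities with parameters $k\geq i\geq1$. Lovejoy \cite{lov} found overpartition analogues of the cases $i=1$ and $i=k$. The full analogue is the first result of Chen, Sang and Shi \cite[Theorem 1.4]{css}.

\begin{thm}\label{thm1}
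Let $k\geq i\geq1$. Let $D_{k,i}(n)$ count the overpartitions $(d_1,\ldots,d_s)$ of $n$ with fewer than $i$ non-overlined parts $1$ in which $d_j-d_{j+k-1}$ is at least $1$ for overlined $d_j$ and at least $2$ for non-overlined $d_j$. Let $C_{k,i}(n)$ count the overpartitions of $n$ having no non-overlined part congruent to $0$ or $\pm i$ modulo $2k$ if $i<k$, and having no part divisible by $k$ if $i=k$. Then $C_{k,i}(n)=D_{k,i}(n)$.
\end{thm}

Andrews \cite{and74} expressed the generating function of Gordon's partitions as a multiple sum. The second result of Chen, Sang and Shi \cite[Theorem 1.7]{css} does the same for overpartitions. Throughout, $N$ runs over the integer vectors with $N_1\geq\cdots\geq N_{k-1}\geq N_k=0$.

\begin{thm}\label{main}
Let $k\geq i\geq1$, and let $D_{k,i}(m,n)$ be the number of overpartitions with $m$ parts counted by $D_{k,i}(n)$. Then
\begin{align*}
&\sum_{m,n\geq0}D_{k,i}(m,n)x^mq^n\\
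&\quad=\sum_{N}\frac{q^{\binom{N_1+1}{2}+N_2^2+\cdots+N_{k-1}^2+N_{i+1}+\cdots+N_{k-1}}(-q)_{N_1-1}(1+q^{N_i})x^{N_1+\cdots+N_{k-1}}}{(q)_{N_1-N_2}\cdots(q)_{N_{k-1}-N_k}}.
\end{align*}
\end{thm}

We shall prove Theorem \ref{main} as the case $a=1$ of the following refinement. The case $a=0$ is the formula for Gordon's partitions.

\begin{thm}\label{ref}
Let $k\geq i\geq1$, and let $D_{k,i}(l,m,n)$ be the number of overpartitions with $l$ overlined parts counted by $D_{k,i}(m,n)$. Then
\begin{align}\label{eqref}
&\sum_{l,m,n\geq0}D_{k,i}(l,m,n)a^lx^mq^n\nonumber\\
&\quad=\sum_{N}\frac{a+q^{N_i}}{a+1}\cdot\frac{q^{N_1^2+\cdots+N_{k-1}^2+N_{i+1}+\cdots+N_{k-1}}(-a;q^{-1})_{N_1}\,x^{N_1+\cdots+N_{k-1}}}{(q)_{N_1-N_2}\cdots(q)_{N_{k-1}-N_k}}.
\end{align}
\end{thm}

The proof of Theorem \ref{thm1} in \cite{css} quotes the $q$-difference equation of Andrews' series $H_{k,i}(a;x;q)$ from \cite[Lemma 7.1]{and76} and matches it with a recurrence for $D_{k,i}(m,n)$. Kur\c{s}ung\"{o}z \cite{kur} constructs the series from that recurrence. We start instead from the product, an idea due to Andrews and Baxter \cite{ab} and applied to Gordon's theorem by Lepowsky and Zhu \cite{lz}. The function we use is a multiple of $H_{k,i}(-1/q;q^m;q)$, so neither it nor its recurrence is new. The simplification is to write it as a single bilateral sum. The recurrence then comes from one substitution, and iterating it lists the overpartitions directly, with no refinement by the number of parts.

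The larger saving is in Theorem \ref{main}. Its proof takes five sections of \cite{css} and rests on three bijections for the Gordon marking, which also underlie the lattice path interpretation of Shi \cite{shi}. The closest work with the parameter $a$ is that of Corteel and Mallet \cite{cm}, who interpreted the sums $V_i(a,1)$ of Section 4 by lattice paths and Durfee dissections. Multiple sums of this kind can also be reached with Bailey pairs, as in He, Ji and Zhao \cite{hjz}. That route requires an initial pair and iterations of Bailey's lemma and a variant of it, as well as a separate link to the overpartitions.

Our proof uses none of these tools, nor the series $H_{k,i}$, nor induction on $k$. We replace the usual recurrence, which couples $i$ with $k-i$, by one that involves only $i-1$, $i$ and $i+1$, and check it directly on both sides of \eqref{eqref}. For the sum we shift summation indices and telescope. This technique is well known; see Berkovich and Paule \cite{bp}, Chern \cite{che}, and the atomic relations in Russell \cite{rus}.

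Apart from elementary facts about partitions that go back to Euler, the only result we quote is Jacobi's triple product identity \cite[Theorem 2.8]{and76},
\begin{equation}\label{jtp}
\sum_{n\in\mathbb{Z}}(-1)^nz^nq^{\binom n2}=(z,q/z,q;q)_\infty,
\end{equation}
and it is needed only for Theorem \ref{thm1}.

Section 2 contains the proof of Theorem \ref{thm1}. In Section 3, we define the rotation of an overpartition and derive the three-term recurrence. In Section 4, we verify it for the multiple sum. In Section 5, we deduce Theorems \ref{main} and \ref{ref}.

\section{An algebraic proof of Theorem \ref{thm1}}

We fix $k$ and begin by restating the difference condition. For an overpartition, let $f_t$ be the number of non-overlined parts $t$, let $e_t\in\{0,1\}$ be the number of parts $\overline{t}$, and put $h_t=f_t+e_t$. The parts equal to $t+1$, $\overline{t}$ or $t$ occupy consecutive positions, and $d_j,\ldots,d_{j+k-1}$ violate the difference condition exactly when they all lie in one such block. So the difference condition is equivalent to
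\begin{equation}\label{adm}
h_t+f_{t+1}<k\qquad(t\geq1).
\end{equation}
We call an overpartition {\it admissible} if it satisfies \eqref{adm}. Thus $D_{k,i}(n)$ counts the admissible overpartitions of $n$ with $f_1<i$.

For $r\in\mathbb{Z}$, let $\tau_r=(1-q^r)/(1+q^r)$. Then $\tau_{-r}=-\tau_r$, and each $\tau_r$ is a power series in $q$. For $m\geq1$ and $0\leq j\leq k$, define
\[
c_m(n)=(-1)^nq^{kn(n+m)}\prod_{n<r<n+m}\tau_r,\qquad
\theta_m(j)=\sum_{n\in\mathbb{Z}}c_m(n)q^{-jn}.
\]

\begin{lem}
We have $\theta_m(0)=0$ and
\begin{align}
\theta_m(j)&=\sum_{0\leq f<j}\ \sum_{e=0}^{1}q^{m(f+e)}\,\theta_{m+1}(k-f-e)&&(0\leq j\leq k),\label{step}\\
\theta_m(j)&\equiv (q)_\infty/(-q)_\infty\pmod{q^m}&&(1\leq j\leq k).\label{limit}
\end{align}
\end{lem}

\pf Since $\tau_{-r}=-\tau_r$, we have $c_m(-n-m)=(-1)^m(-1)^{m-1}c_m(n)=-c_m(n)$. The reflection $n\mapsto-n-m$ therefore gives
\[
\theta_m(j)=-\sum_n c_m(n)q^{j(n+m)}.
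\]
In particular, $\theta_m(0)=-\theta_m(0)$, so $\theta_m(0)=0$. For $0\leq f<k$, the same formula gives
\begin{align*}
\theta_m(f+1)-\theta_m(f)&=\sum_n c_m(n)(1-q^{n+m})q^{f(n+m)}\\
&=\sum_n c_{m+1}(n)q^{-kn}(1+q^{n+m})q^{f(n+m)}\\
&=q^{mf}\theta_{m+1}(k-f)+q^{m(f+1)}\theta_{m+1}(k-f-1).
\end{align*}
Summing over $f<j$ proves \eqref{step}.

Now let $1\leq j\leq k$. The terms of $\theta_m(j)$ with $-m<n<0$ contain the factor $\tau_0=0$. For $n\geq1$ and for $n\leq-m$, the exponent $kn(n+m)-jn$ is at least $m$. The remaining term is $\tau_1\cdots\tau_{m-1}$, which proves \eqref{limit}. \qed

\noindent{\it Proof of Theorem \ref{thm1}.}
Applying \eqref{step} for $m=1,\ldots,M$, and writing $h_t=f_t+e_t$, we obtain
\[
\theta_1(i)=\sum q^{h_1+2h_2+\cdots+Mh_M}\,\theta_{M+1}(k-h_M).
\]
The sum is over $f_1,\ldots,f_M\geq0$ and $e_1,\ldots,e_M\in\{0,1\}$ with $f_1<i$ and $f_{t+1}<k-h_t$ for $t<M$. The terms with $h_M=k$ vanish. The others correspond to the admissible overpartitions with $f_1<i$ and no part larger than $M$. Let $M\to\infty$ and use \eqref{limit}, and then apply \eqref{jtp} to $\theta_1(i)=\sum_n(-1)^nq^{kn(n+1)-in}$. This yields
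\begin{equation}\label{prod}
\sum_{n\geq0}D_{k,i}(n)q^n=\frac{(-q)_\infty}{(q)_\infty}\,\theta_1(i)=\frac{(-q)_\infty(q^i,q^{2k-i},q^{2k};q^{2k})_\infty}{(q)_\infty}.
\end{equation}
The product is the generating function of $C_{k,i}(n)$. This is immediate for $i<k$, and for $i=k$ it follows from $(q^k,q^k,q^{2k};q^{2k})_\infty=(q^k;q^k)_\infty/(-q^k;q^k)_\infty$. \qed

\section{The rotation of an overpartition}

In this section, we find a recurrence for the left hand side of \eqref{eqref}. Both sides of \eqref{eqref} equal $1$ when $k=1$, so from now on $k\geq2$.

Give an overpartition of $n$ with $m$ parts, $l$ of them overlined, the weight $a^lx^mq^n$. For $0\leq i\leq k$, let $R_i=R_i(a,x)$ be the total weight of the admissible overpartitions with $f_1<i$. Thus $R_0=0$, the series $R_k$ counts all admissible overpartitions, and for $i\geq1$ the left hand side of \eqref{eqref} is $R_i$.

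\begin{defi}
A run of an overpartition is a maximal set $\{u,u+1,\ldots,v\}$ of consecutive part sizes that all occur. The rotation of the overpartition keeps every $h_t$ fixed and, in each run, replaces $(e_u,e_{u+1},\ldots,e_v)$ by $(e_v,e_u,\ldots,e_{v-1})$.
\end{defi}

Rotation is invertible and preserves weight. If $\lambda$ has $f_1=0$, let $\varphi(\lambda)$ be obtained by subtracting $1$ from each non-overlined part and then rotating. For example,
\[
\lambda=(7,\overline{4},4,3,\overline{2},\overline{1})\ \longmapsto\ (6,\overline{4},3,\overline{2},2,\overline{1})\ \longmapsto\ (6,4,\overline{3},\overline{2},2,\overline{1})=\varphi(\lambda).
\]

\begin{lem}\label{rot}
The map $\varphi$ is a bijection from the admissible overpartitions with $f_1=0$ to all admissible overpartitions. If $\mu=\varphi(\lambda)$, then $h_1(\mu)=e_1(\lambda)+f_2(\lambda)$, and the weight of $\lambda$ is the weight of $\mu$ with $(a,x)$ replaced by $(a/q,xq)$.
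\end{lem}

\pf The subtraction is a bijection from the overpartitions with $f_1=0$ to all overpartitions. It accounts for the statements about $h_1$ and the weight, and it turns \eqref{adm} into the condition used in \cite{cm},
\begin{equation}\label{mirror}
f_{t-1}+h_t<k\qquad(t\geq1),
\end{equation}
where $f_0=0$. Each of \eqref{mirror} and \eqref{adm} implies that $h_t<k$ for all $t$. Given this, they only restrict pairs $t,t+1$ lying in the same run, for which they read
\[
h_t+h_{t+1}<k+e_t\qquad\text{and}\qquad h_t+h_{t+1}<k+e_{t+1},
\]
respectively. Hence an overpartition satisfies \eqref{mirror} if and only if its rotation satisfies \eqref{adm}. \qed

\begin{thm}\label{recR}
We have
\begin{equation}\label{edge}
R_1(a,x)=R_k(a/q,xq),
\end{equation}
and for $1\leq i<k$,
\begin{equation}\label{three}
xq(R_i-R_{i-1})-(R_{i+1}-R_i)=(1+a/q)\,x^kq^{2k-i}R_i(a/q,xq^2).
\end{equation}
\end{thm}

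\pf Relation \eqref{edge} is immediate from Lemma \ref{rot}. Let $E_j$ be the total weight of the admissible overpartitions with $f_1=0$ and $e_1+f_2=j$. The only inequality in \eqref{adm} that involves $f_1$ is $f_1+e_1+f_2<k$. Deleting the non-overlined parts $1$ thus gives
\[
R_{i+1}-R_i=(xq)^i(E_0+\cdots+E_{k-i-1})\qquad(0\leq i<k).
\]
So the left hand side of \eqref{three} equals $(xq)^iE_{k-i}$.

The admissible overpartitions with $h_1=k-i$ have total weight $(1+a)(xq)^{k-i}R_i(a,xq)$. Indeed, the first part of size $1$ may or may not be overlined, and the larger parts, each decreased by $1$, form an arbitrary admissible overpartition with $f_1<i$. By Lemma \ref{rot},
\[
E_{k-i}=(1+a/q)(xq^2)^{k-i}R_i(a/q,xq^2),
\]
which proves \eqref{three}. \qed

\section{The recurrence relation for the multiple sum}

In this section, we show that the right hand side of \eqref{eqref} obeys the same relations. For a function $g$ of $N$, write
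\[
\langle g\rangle=\sum_N T(N)g(N),\qquad
T(N)=(-a;q^{-1})_{N_1}\prod_{j=1}^{k-1}\frac{x^{N_j}q^{N_j^2}}{(q)_{N_j-N_{j+1}}}.
\]
Put $y_0=-a$ and $y_j=q^{N_j}$ for $1\leq j\leq k$, so that $y_k=1$. For $0\leq i\leq k+1$, let $Y_i=y_iy_{i+1}\cdots y_k$, with $Y_{k+1}=1$, and let $V_i=V_i(a,x)=\langle Y_i\rangle$. Finally, set
\[
S_i=S_i(a,x)=\frac{V_i+aV_{i+1}}{1+a}=\Big\langle\frac{a+y_i}{a+1}\,Y_{i+1}\Big\rangle\qquad(0\leq i\leq k).
\]
Then $S_0=0$ and $S_k=\langle1\rangle$, and for $i\geq1$ the right hand side of \eqref{eqref} is $S_i$. Since $1+a$ divides $T(N)$ unless $N=0$, the coefficient of each power of $x$ in $S_i$ is a polynomial in $a$.

\begin{thm}\label{recS}
Relations \eqref{edge} and \eqref{three} hold with $S$ in place of $R$.
\end{thm}

\pf Replacing $(a,x)$ by $(a/q,xq)$ multiplies $T(N)$ by $Y_1(1+a/y_1)/(1+a)$, which is $Y_2(a+y_1)/(a+1)$. This proves \eqref{edge}.

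For \eqref{three} we use two shifts of the summation indices. First let $1\leq j<k$. Increasing $N_j$ by one maps the vectors with $N_{j-1}>N_j$ (all vectors, if $j=1$) bijectively to those with $N_j>N_{j+1}$. It turns
\[
(1-y_j/y_{j+1})\,T(N)\qquad\text{into}\qquad xq\,y_j^2\,(1-y_{j-1}/y_j)\,T(N).
\]
For $j=1$, the factor $1-y_0/y_1=1+aq^{-N_1}$ comes from $(-a;q^{-1})_{N_1+1}$. On each side the omitted vectors contribute zero. If $1\leq i\leq j$, then $Y_i/y_j$ does not involve $N_j$, so we may multiply by it and sum to get
\[
\big\langle Y_i\,(y_j^{-1}-y_{j+1}^{-1})\big\rangle=xq\,\big\langle Y_i\,(y_j-y_{j-1})\big\rangle.
\]
Both sides telescope when summed over $i\leq j<k$, and we obtain
\begin{equation}\label{tel}
V_{i+1}-V_i=xq\,\langle Y_i\,y_{k-1}\rangle-xq\,V_{i-1}\qquad(1\leq i\leq k).
\end{equation}
For $i=k$ both sides of \eqref{tel} are zero.

Second, only vectors with $N_{k-1}>0$ contribute to $\langle Y_i(1-y_{k-1})\rangle$. Increasing all of $N_1,\ldots,N_{k-1}$ by one gives
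\begin{equation}\label{all}
\langle Y_i\,(1-y_{k-1})\rangle=(1+a)(xq)^{k-1}q^{k-i}\,V_i(a/q,xq^2)\qquad(1\leq i\leq k).
\end{equation}
From \eqref{tel} and \eqref{all} we get, for $1\leq i\leq k$,
\[
xq(V_i-V_{i-1})-(V_{i+1}-V_i)=(1+a)\,x^kq^{2k-i}\,V_i(a/q,xq^2).
\]
For $i<k$, add to this equation $a$ times the equation for $i+1$, and divide by $1+a$. The left hand side becomes $xq(S_i-S_{i-1})-(S_{i+1}-S_i)$, and the right hand side becomes
\[
x^kq^{2k-i}\Big(V_i(a/q,xq^2)+\frac aq\,V_{i+1}(a/q,xq^2)\Big)=(1+a/q)\,x^kq^{2k-i}S_i(a/q,xq^2).
\]
This is \eqref{three}. \qed

\section{Proof of Theorems \ref{main} and \ref{ref}}

It remains to compare the two solutions of \eqref{edge} and \eqref{three}.

\medskip
\noindent{\it Proof of Theorem \ref{ref}.}
By Theorems \ref{recR} and \ref{recS}, the differences $R_i-S_i$ satisfy \eqref{edge} and \eqref{three}, and $R_0-S_0=0$. We show by induction on $m$ that they are all divisible by $x^m$, the case $m=0$ being trivial.

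Assume this for $m$, and let the polynomial $p_i(a)$ be the coefficient of $x^m$ in $R_i-S_i$. Reducing \eqref{three} modulo $x^{m+1}$ gives $p_1=\cdots=p_k$. Then \eqref{edge} gives $p_k(a)=q^mp_k(a/q)$, so $a^m$ is the only power of $a$ that can occur in $p_k$. It therefore suffices to compare the coefficients of $a^mx^m$ in $R_k$ and $S_k$.

As $k\geq2$, every overpartition with all parts overlined is admissible. So the coefficient in $R_k$ counts partitions into $m$ distinct parts, and it equals $q^{\binom{m+1}2}/(q)_m$. In $S_k=\langle1\rangle$, the term $T(N)$ has degree $N_1$ in $a$ and contains the power $x^{N_1+\cdots+N_{k-1}}$. So only $N=(m,0,\ldots,0)$ contributes, and it gives $q^{m^2-\binom m2}/(q)_m$. The two coefficients agree. Hence every $p_i$ is zero, and the induction is complete. \qed

\noindent{\it Proof of Theorem \ref{main}.}
Put $a=1$ in \eqref{eqref} and use
\[
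\tfrac12\,q^{N_1^2}(-1;q^{-1})_{N_1}=q^{\binom{N_1+1}2}(-q)_{N_1-1},
\]
which holds for all $N_1\geq0$. \qed

Setting $x=1$ in Theorem \ref{main} and comparing with \eqref{prod}, we also recover the overpartition analogue of Andrews' identity \cite[Theorem 1.8]{css}.

\end{document}
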